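# Random signs, quantized interval maps and the Circular Unitary Ensemble

Claude

*Autonomous unpublished manuscript*

**Abstract.** A chaotic piecewise linear map of the interval is quantized by sparse $N\times N$ unitary matrices whose squared moduli form its Markov matrix. We determine, essentially up to an iterated logarithm, how many rows must be randomized to force the statistics of the Circular Unitary Ensemble (CUE). For every ergodic map of positive entropy we construct a set of slightly more than $N/\log N$ rows. Random signs on these rows give any quantization sine-process statistics, the CUE spacing distribution and Gaussian eigenvectors. This holds for a single realization with probability tending to one, and it covers real orthogonal matrices. For the Bernoulli shift, $N/(4\log_2N)$ rows are not enough, whatever is done to them.

## 1. Introduction

Quantum graphs have been a testing ground for the link between chaos and random matrices since the work of Kottos and Smilansky [1]. Tanner [2] attached ensembles of unitary matrices to directed graphs. Pakoński, Życzkowski and Kuś [3] derived such graphs from interval maps. Their numerics showed CUE statistics for chaotic maps when all free phases were drawn uniformly, and also for one real matrix without randomness.

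Gnutzmann and Altland [4] and Pluhař and Weidenmüller [5] gave field-theoretic arguments for universality on well connected graphs; see the review [6]. For interval maps, Berkolaiko, Keating and Smilansky [7] proved quantum ergodicity. Shou [8] proved a Weyl law on arcs much longer than $1/\log N$. She also obtained Gaussian eigenvectors, either after perturbations that do not preserve the moduli of the entries or in a highly degenerate special case.

Bulk universality has recently been proved for Hermitian matrices of bounded degree. It is known for random regular graphs [9,10], where [10] uses the loop equations of Bourgade and Huang [11], and for weakly disordered Anderson models [9,12]. In these models the randomness is spread over the whole graph.

Here we prove the CUE law of [3] with far less randomness than its ensemble contains. The graph and all phases are fixed arbitrarily, and only $o(N)$ signs are random. The number of signs is close to optimal.

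The proof borrows several ideas. We reduce the dynamics to a surface of section, as Bogomolny [13] did. We then close its vertices one at a time by the projection of Neretin [14]. This resembles the resolvent flows of [12,15], and the matrix of squared moduli is also tracked in [12] and in the work it builds on. A collision argument in the spirit of Kac [16] gives Gaussian scattering states. Combining a discrete symmetry with Gaussian rotations appears in [10]. The sine process is recovered from corners of a Cayley transform, following Borodin and Olshanski [17].

Section 2 states the result, and section 3 gives the lower bound. Section 4 describes the classical graph. Sections 5 and 6 treat open graphs, and section 7 completes the proof. Section 8 concludes. The two appendices contain the construction of the sections and a resolvent estimate.

## 2. Chaotic maps and their quantizations

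Let $f:[0,1]\to[0,1]$ satisfy three conditions:

(i) the interval is divided into $M$ equal *base cells*, each mapped affinely onto a union of base cells;

(ii) $\sum_{x\in f^{-1}(y)}1/|f'(x)|=1$ for almost every $y$;

(iii) the transition matrix of the base cells is irreducible and is not a permutation.

Condition (iii) says that $f$ is ergodic and has positive entropy, which may be arbitrarily small.

For a multiple $N$ of $M$, divide the interval into $N$ equal cells, the *vertices*. Put $B_{xy}=1/|f'|$ if the image of cell $x$ covers cell $y$, and $B_{xy}=0$ otherwise. The matrix $B$ is bistochastic, and its nonzero entries are the bonds $x\to y$. A *quantization* is a unitary matrix $U_0$ with $|(U_0)_{xy}|^2=B_{xy}$. We let $N\to\infty$ along any sequence for which quantizations exist. Examples are the Bernoulli shift and the four legs map of [3].

For a unitary $U$ and an angle $E$, let $\varphi_j\in(-\pi,\pi]$ be the eigenphases of $e^{-iE}U$, and set
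$$\Xi(U,E)=\sum_j\delta_{N\varphi_j/2\pi}.$$
The *sine process* is the determinantal process with kernel $\sin\pi(x-y)/\pi(x-y)$. It is the local limit of the CUE [18]. We write $\log^*N$ for the number of logarithms needed to bring $N$ below 1.

**Theorem.** *Let $f$ satisfy (i)–(iii), and let $\omega=\omega_N$ satisfy $\omega/\log^*N\to\infty$. For large $N$ there is a set $Y$ of vertices, depending only on $f$, $N$ and $\omega$, with*
$$|Y|\le \omega N/\log N$$
*and the following property. Let $U_0$ be any quantization and $U=DU_0$. Here $D=\operatorname{diag}(\varepsilon_x)$, the $\varepsilon_x$ with $x\in Y$ are independent fair signs, and $\varepsilon_x=1$ otherwise. Then, in probability over the signs:*

*(a) the law of $\Xi(U,E)$, for fixed $U$ and uniform $E$, converges to the sine process;*

*(b) the empirical distribution of the $N$ normalized spacings of $U$ converges to the limiting CUE spacing distribution;*

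*(c) in every orthonormal eigenbasis, for all but $o(N)$ vectors $\psi$, the empirical distribution of the coordinates $\sqrt N\psi(x)$ tends to the standard complex Gaussian law.*

Since the sequence $U_0$ is arbitrary, the convergence is uniform in $U_0$. By conditioning, the theorem extends to every random quantization whose law is invariant under sign changes of the rows in $Y$. This includes the ensemble of [3].

## 3. The Bernoulli shift

The simplest chaotic map shows that the order $N/\log N$ cannot be lowered. Take $f(x)=2x \bmod 1$ and $N=2^n$. Give the bond $x_1\dots x_n\to x_2\dots x_ny$ the amplitude $(-1)^{x_1y}/\sqrt2$. This is the Walsh quantization, whose degeneracy is well known (compare [8]). Its power $U_0^n$ is a tensor power of the Hadamard matrix, so $U_0^{2n}=1$.

Let a unitary $U$ differ from $U_0$ in at most $p$ rows. Then $U^{2n}-1$ has rank at most $2np$. At least $N-2np$ eigenvalues therefore lie on $2n$ points, and at least $N-2n(p+1)$ spacings vanish. For $p\le N/(4\log_2N)$, asymptotically at least half of the spacings are zero, so (a) and (b) fail.

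## 4. Paths and sections

Constants $C,c>0$ and $\theta<1$ may depend on $f$ and on fixed orders and sizes, but never on $N$, $U_0$ or $E$. Let $\Lambda=\max|f'|$. Every vertex has at most $\Lambda$ predecessors and at most $\Lambda$ successors.

By (iii), every cycle of base cells expands by a factor of at least 2. Hence the *weight* of a path of length $t$, the product of its entries of $B$, is at most $C\theta^t$.

The *backward walk* has transition matrix $A=B^\top$. Its paths of length $t$ from $y$ correspond to the preimages of order $t$ of the midpoint $\hat y$ of the cell. Each preimage lies in its own *$t$-cylinder*, an interval of points that visit the same base cells at times $0,\dots,t$. The length of this cylinder is the weight divided by $M$.

We may assume $\omega\le\log\log N$. Define
$$r=\Big\lfloor\frac{\log N}{\sqrt{\omega\log^*N}}\Big\rfloor,\quad \ell=\Big\lceil\frac{2\log N}{\omega}\Big\rceil,\quad h=7\ell+1,\quad K=\lfloor e^r\rfloor,\quad T=\lceil\log^6N\rceil .$$
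Then $h=o(r)$ and $r\log^*r=o(\log N)$. Thus $K=N^{o(1)}$, while $\Lambda^h$ and all powers of $\log N$ are $K^{o(1)}$. A quantity is *negligible* if it is $O(K^{-m})$ for every $m$. In particular $N^{-c}$ is negligible.

Let $L_1=\lfloor\log N/(20\log\Lambda)\rfloor$ and $L=\lfloor\kappa L_1\rfloor$, where the constant $\kappa\in(0,\frac12]$ is so small that $\Lambda^{2L}\theta^{L_1}\le N^{-c}$. A path is *short* if its length lies between 1 and $2L$. Finally, let $\tau=T+\mathrm{Binomial}(T,\frac12)$ and $\delta=N^{-9/10}$.

**Lemma 1.**

*(a) The preimage of order $t$ chosen by the walk lies in a given interval of length $\delta'$ with probability at most $C(\delta'+\theta^t)$. In particular $(A^t)_{yx}\le C(N^{-1}+\theta^t)$. Moreover $(\mathbb EA^\tau)_{yx}=N^{-1}+O(N^{-10})$.*

*(b) Let $\hat y$ be farther than $2\delta$ from the points $i/M$. Two different paths from $x$ to $y$ with lengths $t\le t'\le2L_1$ have $t<t'$. The preimage of order $t'-t$ on the longer path lies within $\delta$ of $\hat y$. Whenever a preimage of positive order is that close, $\hat y$ is within $2\delta$ of the fixed point of the corresponding inverse branch.*

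*(c) Only $O(N^{1/2})$ vertices are an end of two different paths with the same ends and lengths at most $2L_1$.*

*Proof.* (a) The $t$-cylinders that meet the interval have total length at most $\delta'+C\theta^t$. After the binomial number of steps, the base cell is uniform up to $O(e^{-cT})$. After $T$ more steps, each $T$-cylinder is therefore reached with probability equal to its length, up to that relative error. At most two cylinders straddle the ends of a cell.

(b) Let $a,a'$ be the two preimages in cell $x$. The $t'$-cylinder of $a'$ is mapped onto the base cell of $\hat y$ with slope at most $N^{1/10}$, so it contains the whole cell $x$. If $t=t'$, then $a=a'$ and the paths coincide. Otherwise $|f^t(a')-f^t(a)|\le\delta$. For the last claim, the inverse branch maps the base cell of $\hat y$ into itself and contracts by a factor of at least 2.

(c) There are $O(N^{1/10})$ inverse branches of order at most $2L_1$. By (b) there are $O(N^{1/5})$ possible $y$, and hence $O(N^{3/10})$ possible $x$. ∎

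The next lemma defines $Y$. It is proved in appendix A.

**Lemma 2.** *There are sets $Z\subset Y$ with $|Z|\ge N/2L$ and $|Y|\le\omega N/\log N$ such that:*

*(a) every path with $h$ vertices meets $Y$;*

*(b) no path of length $1,\dots,r-1$ has both ends in $Z$;*

*(c) for each $y$, at most $N^{o(1)}$ paths $x_L\to\dots\to x_1\to y$ have all $x_i\notin Z$;*

*(d) the cells in $Z$ are at distance at least $N^{-1/2}$ from the points $i/M$ and from the fixed points of inverse branches of order less than $r$.*

## 5. Open graphs

Put $V=e^{-iE}U_0^\top$, so that $VD=e^{-iE}U^\top$ and $|V_{yx}|^2=A_{yx}$. Let $A'=V\circ V$, where $\circ$ is the entrywise product. Call $E$ *regular* if no choice of signs gives $VD$ the eigenvalue 1, and
$$\|(1+A')/2\|\le1-\log^{-4}N .$$
For regular $E$ we have $\|\mathbb EA'^\tau\|\le N^{-10}$.

**Lemma 3.** *The irregular angles have measure $O(1/\log N)$.*

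*Proof.* The first condition excludes finitely many angles. Write $A'=e^{-2iE}A_0'$, where $A_0'$ is a contraction. If the second condition fails, the parallelogram law gives a unit vector $\phi$ with
$$\|A_0'\phi-e^{2iE}\phi\|,\ \|A_0'^*\phi-e^{-2iE}\phi\|\le3\log^{-2}N .$$
Such vectors are asymptotically orthogonal when their values of $e^{2iE}$ are at least $1/\log N$ apart. For $t=\lceil C\log N\rceil$ they satisfy $\|A_0'^t\phi\|=1-o(1)$. By Lemma 1(a), $A_0'^t$ has bounded Hilbert–Schmidt norm. So there are only boundedly many such separated values. ∎

Given a set $\mathcal O$ of *open* vertices, let $\Delta$ be $D$ with its entries in $\mathcal O$ replaced by zero. For regular $E$ define
$$\Gamma=(V^*-\Delta)^{-1}=V+V\Delta\Gamma .$$
The inverse exists, since $\Delta V\phi=\phi$ forces $DV\phi=\phi$. Multiplying $\Gamma V^*=1+\Gamma\Delta$ by its adjoint gives
$$\sum_{u\in\mathcal O}\Gamma_{yu}\overline{\Gamma_{xu}}=(1+\Gamma\Delta+\Delta\Gamma^*)_{yx},\tag{1}$$
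and there is a similar identity for columns. In particular the scattering matrix $\Gamma_{\mathcal{OO}}$ is unitary. By the resolvent identity, closing a subset $I\subset\mathcal O$ replaces $\Gamma$ by
$$\Gamma+\Gamma_{\cdot I}D_I(1-\Gamma_{II}D_I)^{-1}\Gamma_{I\cdot}.\tag{2}$$
When nothing is open, $1+\Gamma D=(1-VD)^{-1}$. Hence (2) gives
$$\big((1-VD)^{-1}\big)_{\mathcal{OO}}=(1-\Gamma_{\mathcal{OO}}D_{\mathcal O})^{-1}.\tag{3}$$

**Proposition 1.** *Let $E$ be regular. Let the open set be a uniformly random $K$-subset $O$ of $Z$, independent of the signs. With probability at least $1-N^{-2}$ the following event $\Omega$ holds: all entries of $\Gamma$ have modulus at most $\log^5N$, and $|\Gamma_{yx}|\le K^{-c}$ whenever no short path leads from $x$ to $y$.*

The proof is in appendix B. Call $O$ *good* if $\mathbb P(\Omega\mid O)\ge1-1/N$. All but a fraction $1/N$ of the sets $O$ are good. In the next two sections $\Gamma$ has open set $O$, and $\Gamma^I$ has open set $O\cup I$.

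## 6. Unitary invariance

Fix a regular $E$ and a good $O$. A *probe* is a random vertex that is uniform either on the whole graph or on $Y$. Polynomials are always polynomials in matrix entries and their conjugates.

**Proposition 2.** *Let $I$ consist of $k$ independent probes, and let $s=\Gamma^I_{II}$. For every fixed polynomial $P$,*
$$\mathbb E_I\sup_{g,g'\in U(k)}\big|\mathbb E_DP(gsg')-\mathbb E_DP(s)\big|$$
*is negligible.*

The proof moves the open vertices backwards along the graph until they forget their starting points. Each move produces errors of higher degree, which are handled by induction.

### Configurations

A *configuration* is a pair $I\subset J$ of vertex sets of bounded size. Its matrix $X=\Gamma^I_{IJ}$ does not depend on the signs in $I$. The configuration is *clean* if:

- $I\cap O=\emptyset$;
- no short path leads from $J$ to $I$;
- distinct vertices of $I$ have no common predecessor.

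For a clean configuration, on $\Omega$, we have $X=(1+\Gamma_{II}D_I)^{-1}\Gamma_{IJ}$ and so $\|X\|\le CK^{-c}$.

We use two kinds of *basic law* for a pair $(x,y)$. In the first, $x$ and $y$ are independent and uniform. In the second, they are the positions of two independent backward walks from a common uniform vertex $z$, after $t$ and $t'\ge t$ steps respectively. A random configuration is *typical* if, for all functions $\chi\ge0$,
$$\mathbb E\sum_{x\in J,\,y\in I}\chi(x,y)\le K^{o(1)}\sup_{\nu\text{ basic}}\nu(\chi).$$
A set of probes $I=J$ is typical, since $|Y|\ge N/2L$. Checking one pair at a time shows that typicality survives each of these operations:

- passing to subsets, or adding fresh uniform vertices to $I$ and $J$;
- replacing $I$ by its predecessors, and adding them to $J$;
- replacing $I$ by the positions at a common time of boundedly many backward walks from $I$, and adding them to $J$.

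In the last operation, any two walks are either independent, or equal up to a fixed time and independent afterwards.

A typical configuration is clean with probability $1-O(N^{-c})$. It suffices to check a pair with a basic law. The event $y\in O$ has probability $K/N$. Given $x$, the other two conditions forbid $O(\Lambda^{2L})$ values of $y$. This settles independent pairs and, by Lemma 1(a), the case $t'>L_1$. If $t'\le L_1$, a violation produces two different paths to $z$ from one vertex, and Lemma 1(c) applies.

A fresh vertex coincides with another vertex in play with negligible probability. We count this event as unclean too.

Call a polynomial $P$ *null* if $\int_{U(I)}P(gX)\,dg$ vanishes identically. Put
$$\langle P\rangle_{I,J}=\mathbb E_D\big[P(X)\mathbf 1_{\|X\|\le1}\big].$$
Let $\mathcal D_d(I,J)$ be the supremum of $|\langle P\rangle_{I,J}|$ over homogeneous null polynomials of degree $d$ with coefficients bounded by 1. We claim that for every $m$, every $d$ and every typical configuration,
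$$\mathbb E\,\mathcal D_d(I,J)\le K^{-m+o(1)}.\tag{4}$$

Fix $m$. The bound $\|X\|\le CK^{-c}$ gives (4) for $d\ge d_0=\lceil m/c\rceil$. We use downward induction, so assume (4) in all degrees above $d$. Write $a\approx b$ if $|a-b|$ has mean at most $K^{-m+o(1)}$ over the random vertices.

### Moving the open vertices

Split $I=I_1\sqcup I_2$. Let $(I',J')$ be a second configuration, with matrix $X'$, such that $J'\supset J$, $I'\cap I_1=\emptyset$, and $I'$ contains $I_2$ and all predecessors of $I_1$. Suppose that both configurations are clean.

Let $w$ be the $I\times I'$ matrix whose row $y$ is $(V_{yz}\varepsilon_z)_z$ for $y\in I_1$, and is the coordinate vector of $y$ for $y\in I_2$. Its rows are orthonormal. With subscripts denoting sets of columns, on $\Omega$ we have
$$X=w\big[1-X'_{I'}D_{I'}(1-w^*w)\big]^{-1}X'_J.\tag{5}$$

To see this, put $G=\Gamma^I_{I'J}$. The equation $\Gamma=V+V\Delta\Gamma$ gives $X=wG$. Let $w_1$ consist of the rows of $w$ in $I_1$. The resolvent identity gives
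$$G=X'_J+X'_{I'}D_{I'\setminus I_2}G-X'_{I_1}D_{I_1}w_1G .$$
The $I'\times I_1$ block of the equation $\Gamma^{I'}(V^*-\Delta)=1$ reads $X'_{I_1}D_{I_1}=X'_{I'}D_{I'}w_1^*$. Substituting it yields (5).

For $g\in U(I)$, the matrix $\hat g=w^*gw+1-w^*w$ is unitary. Replacing $X'$ by $\hat gX'$ in (5) replaces $X$ by $gX$. So if $P$ is null, every homogeneous term in the expansion of $P(X)$ in powers of $X'$ is null.

Now condition on the signs in $I'$, which are independent of $X'$. For null $P$ of degree $d$ we obtain
$$\langle P\rangle_{I,J}=\langle P'\rangle_{I',J'}+O\Big(K^{-m}+\sum_{d<d'<d_0}\mathcal D_{d'}(I',J')\Big),\tag{6}$$
where $P'(X')$ is the average of $P(wX'_J)$ over those signs. For typical configurations the error is $\approx0$. The case $I_1=\emptyset$ lets us add or remove unused rows and columns.

### Reference rows

Fix columns $j_1,\dots,j_d\in J$. For a tuple of rows $y=(y_1,\dots,y_d)$ put
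$$Q(y)=\prod_iX^\sharp_{y_ij_i},$$
where $\sharp$ conjugates a prescribed subset of the factors. A pairing $\pi$ of $\{1,\dots,d\}$ is *proper* if each pair contains exactly one conjugated factor. Let $\delta_\pi(y)$ indicate that $y$ is constant on each pair.

Take a set $I_0$ of $\lfloor d/2\rfloor$ fresh uniform vertices. Let $Q_\pi$ be the average of $Q$ over the bijective placements of the pairs of $\pi$ on $I_0$, and set
$$Q^\circ(y)=Q(y)-\sum_{\pi\text{ proper}}\delta_\pi(y)Q_\pi .$$
By the Weingarten formula [19], the Haar average of $Q(y)$ is a combination of the $\delta_\pi(y)$, with $\pi$ proper and with coefficients independent of $y$. Hence $Q^\circ(y)$ is null.

Write a null polynomial of degree $d$ as $P=\sum c_QQ(y)$. Then
$$\sum c_Q\sum_{\pi\text{ proper}}\delta_\pi(y)\,\phi_\pi=0\tag{7}$$
whenever $\phi_\pi$ depends only on the multiset of ordered column pairs joined by $\pi$. Indeed, $P$ has mean zero when the rows of $X$ are independent circular Gaussian vectors with any common covariance. Wick's formula expresses this mean as a polynomial in the covariance, and (7) says that its coefficients vanish.

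Taking $\phi_\pi=Q_\pi$ gives $P=\sum c_QQ^\circ(y)$. Let $F(y)=\langle Q^\circ(y)\rangle$, evaluated with rows $y\cup I_0$ and columns $J\cup y\cup I_0$. The function $F$ is bounded, and (6) gives
$$\langle P\rangle_{I,J}\approx\sum c_QF(y).\tag{8}$$

### Iteration

Define
$$\mathcal K(y,z)=\prod_iV^\sharp_{y_iz_i}\cdot\mathbb E_D\prod_i\varepsilon_{z_i},$$
but set $\mathcal K(y,\cdot)=0$ if two distinct entries of $y$ have a common predecessor. In the remaining case, orthonormality of the rows of $V$ gives $\sum_z\mathcal K(y,z)\delta_\pi(z)=\delta_\pi(y)$ for proper $\pi$. Therefore (6), with $I_2=I_0$, gives $F(y)\approx(\mathcal KF)(y)$ for typical configurations.

The power $\mathcal K^t$ is a sum over $d$-tuples of backward paths. These paths never merge, and at each positive time every vertex of $Y$ is occupied by an even number of them.

Let $t\ge h$. By Lemma 2(a), each path meets $Y$ after time $t-h$. Group the paths by the time and place of their first such visit. Each group has even size, and its members agree at all earlier times. So the paths coincide in pairs up to time $t-h$.

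The modulus of a paired amplitude is a probability of the backward walk. Hence $|\mathcal K^t(y,\cdot)|$ is at most $\Lambda^{dh}$ times a bounded sum of laws of walks that preserve typicality. For $t<h$ the same bound holds with independent walks. The errors may therefore be summed, and
$$F(y)\approx(\mathcal K^tF)(y)\quad\text{uniformly for }t\le3T.\tag{9}$$

For any pairing $\pi$, let $z^\pi(u)$ be the tuple whose $l$-th pair sits at $u_l$. Let $A_l$ be $A$, $A'$ or $\overline{A'}$, according as that pair contains one, no or two conjugated factors. Then
$$(\mathcal K^{T+h}F)(y)\approx\sum_\pi\delta_\pi(y)\sum_u\prod_l(A_l^T)_{y_{(l)}u_l}\,(\mathcal K^hF)(z^\pi(u)),\tag{10}$$
where $y_{(l)}$ is the starting vertex of the $l$-th pair. The two sides differ only through tuples of $d/2$ walks that become unclean or that have two equal endpoints at time $T$. These have mean total weight $O(N^{-c})$, and $|\mathcal K^hF|\le K^{o(1)}$.

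Now let the $u_l$ be fresh uniform vertices. Repeat the derivation of (9), moving only the $l$-th pair and putting the other pairs in $I_2$. The two moving paths coincide up to time $t-h$. Hence, for $t\le2T$,
$$F(z^\pi(u))\approx(A_l^tF_l)(u),$$
where $A_l^t$ acts on the variable $u_l$, and $F_l$ is independent of $t$ and bounded by $K^{o(1)}$.

Average over $t=\tau$. If $A_l\ne A$, the result is $\approx0$, because $E$ is regular. If $A_l=A$, Lemma 1(a) shows that $F(z^\pi(u))$ is $\approx$ its own average over $u_l$. Thus $F(z^\pi(u))\approx0$ for improper $\pi$. For proper $\pi$ it is $\approx\phi_\pi$, its average over all $u$.

By (9), the same holds for $\mathcal K^hF$. Since $|A_l^T|\le C/N$ entrywise and $A$ is stochastic, (9) and (10) give
$$F(y)\approx\sum_{\pi\text{ proper}}\delta_\pi(y)\phi_\pi .$$
These $\phi_\pi$ depend only on the multiset of column pairs. So (7) and (8) give $\langle P\rangle_{I,J}\approx0$, uniformly in the coefficients. This proves (4).

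The polynomial $P(gs)-P(s)$ is null, so (4) gives invariance on the left. Every property used above is preserved when all bonds are reversed and $V$ is replaced by $V^\top$. This transposes $s$ and gives invariance on the right. Proposition 2 is proved. ∎

## 7. Closed graphs

Now let $E$ be uniform and $O$ random. With probability $1-o(1)$, $E$ is regular, $O$ is good and $\Omega$ holds. We work on this event. All limits below are in probability over $(E,O,D)$.

### Gaussian scattering states

Let $\eta_a=(\Gamma_{au})_{u\in O}$, a row vector. By (1), $\|\eta_a\|=K^{o(1)}$. Given $(E,O,D)$, let $\gamma$ be the centred circular Gaussian vector with $\mathbb E\gamma^*\gamma=N^{-1}\sum_a\eta_a^*\eta_a$.

**Lemma 4.** *For either kind of probe $a$ and every fixed $m$, each moment tensor of $\eta_a$ differs from that of $\gamma$ by $O(K^{-m})$ in Hilbert–Schmidt norm, with probability tending to one.*

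*Proof.* For a clean set of probes $I$, equations (1) and (2) give
$$(\eta_a\eta_b^*)_{a,b\in I}=1+\sum_{n\ge1}\big[(sD_I)^n+(sD_I)^{*n}\big],\qquad s=\Gamma^I_{II}.$$
On $\Omega$ the series may be truncated with error $O(K^{-m})$. Also $s$ is independent of $D_I$. By Proposition 2, the moments of this Gram matrix on $\Omega$ are invariant under unitary conjugation, up to negligible errors.

Consider random vectors $\xi=c_1\eta_a+c_2\eta_b$, with independent probes $a,b$ and $|c_1|^2+|c_2|^2=1$. Let $\mathcal T(\xi)$ be the average of $\xi^{\otimes p}\otimes\bar\xi^{\otimes q}$ over the probes. For two such vectors, built from independent probes,
$$\langle\mathcal T(\xi),\mathcal T(\xi')\rangle=\mathbb E_{\rm probes}\,(\xi\xi'^*)^p\,\overline{(\xi\xi'^*)}^{\,q}.$$
Here $\xi\xi'^*$ is the $(1,2)$ entry of a unitary conjugate of the Gram matrix of eight probes, four of each kind. The mean of this inner product over the signs is thus independent of both choices, up to a negligible error. Expanding the square shows that $\|\mathcal T(\xi)-\mathcal T(\xi')\|^2$ has negligible mean.

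Hence the vectors $\eta_a$, $i\eta_a$ and $(\eta_a+\eta_b)/\sqrt2$ have the same moments up to $O(K^{-m})$, for both kinds of probe. The last operation multiplies cumulants of order $j$ by $2^{1-j/2}$. So all cumulants of order $j\ne2$ are negligible. Multiplication by $i$ does the same for $\mathbb E\,\eta_a\otimes\eta_a$. ∎

### The Cayley transform

The Hermitian matrix $H=-i(1+VD)(1-VD)^{-1}$ has eigenvalues $\cot(\varphi_j/2)$. Let $\mu_j$ be the eigenvalues of $H/N$. Since $E$ is uniform, $\Xi(U,E)$ has intensity one on $(-N/2,N/2]$. It follows that $\sum_j\mu_j^2$ is tight.

Close $O$ by (2). Use (3), together with the case $\Gamma_{Ob}\varepsilon_b=\Gamma_{OO}\eta_b^*$ of (1). For $a,b\notin O$ this gives
$$H_{ab}=-i\delta_{ab}-2i\Gamma_{ab}\varepsilon_b+\hat H_{ab},\tag{11}$$
where
$$\hat H_{ab}=\eta_aW\eta_b^*,\qquad W=-2iD_O\big((1-VD)^{-1}\big)_{OO}\Gamma_{OO}.$$
Kolmogorov's inequality for Cauchy transforms bounds $\int|((1-VD)^{-1})_{xy}|^{1/2}dE$ by an absolute constant. Hence $\|W\|\le K^7$ with probability tending to one. It also shows that $H_{aa}$ is tight for a probe $a$.

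Define $\hat H_{ab}$ by the same formula for all $a,b$. Then
$$N^{-1}\|H-\hat H\|_{HS}\to0.\tag{12}$$
Off $O$, this follows from (11) and Proposition 1. The rows and columns in $O$ carry a mean fraction at most $2K/|Z|$ of $\|H\|^2_{HS}$, and they contribute at most $NK^C$ to $\|\hat H\|_{HS}^2$. In particular $v=N^{-2}\|\hat H\|_{HS}^2$ is tight.

Let $\gamma_1,\dots,\gamma_k$ be independent copies of $\gamma$, and set
$$G_k=(-i\delta_{ab}+\gamma_aW\gamma_b^*)_{a,b\le k}.$$
Its centred entries are Gaussian quadratic forms of variance $v$, so their $p$-th moments are at most $(Cp\sqrt v)^p$. Lemma 4 beats every power of $\|W\|$. The method of moments and (11) now show that, for $k$ probes $I$ of either kind, the conditional laws of $H_{II}$ and $G_k$ are at bounded-Lipschitz distance $o(1)$. Since $H_{aa}$ is tight, so is the conditional mean of $G_k$.

Fix $p\ge2$. In $\operatorname{Tr}G_k^p$, each term with distinct indices has mean $\operatorname{Tr}(\hat H/N)^p$. Terms with disjoint indices are independent, and repeated indices occur in a fraction $O(1/k)$ of the terms. Therefore
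$$\mathbb E_\gamma\big|\operatorname{Tr}(G_k/k)^p-\operatorname{Tr}(\hat H/N)^p\big|^2=O(1/k),\tag{13}$$
with a tight constant.

### Identification of the limit

Pass to a subsequence along which $\Xi(U,E)$ converges in law to a process $\Xi$, and $H_{II}$ converges in law to a matrix $H^{(k)}$ for each $k$. The process $\Xi$ is translation invariant. The law of $H^{(k)}$ is the same for both kinds of probe. It is invariant under unitary conjugation, because the law of $G_k$ is.

Write $H^{(k)}=-i(1+\sigma)(1-\sigma)^{-1}$ with $\sigma\in U(k)$. By (3), before the limit is taken, $\sigma$ is a matrix independent of $D_I$ multiplied by $D_I$. For probes in $Y$ these signs are random. So the law of $\sigma$ is invariant under right multiplication by $\operatorname{diag}(-1,1,\dots,1)$.

Conjugation invariance extends this to all conjugates of that reflection, and they generate a group containing $SU(k)$. Consequently, if $u$ is independent and uniform on $[0,1]$, then $e^{2\pi iu/k}\sigma$ is a CUE matrix.

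Let $\Xi_k=\Xi(\sigma,0)$. We claim that $\Xi_k\to\Xi$ in law. For continuous $\chi$ of compact support, the function $\mu^{-2}\chi(1/\pi\mu)$ is continuous on $\mathbb R$. Approximate it by polynomials. On the set $\sum_j\mu_j^2\le C$, this approximates $\sum_j\chi(1/\pi\mu_j)$ uniformly by combinations of power sums of orders $p\ge2$.

By (12) and (13), these power sums have asymptotically the same joint law for $H/N$ and for $H^{(k)}/k$, when $N\to\infty$ and then $k\to\infty$. On bounded sets,
$$1/\pi\mu_j=(N/\pi)\tan(\varphi_j/2)=N\varphi_j/2\pi+o(1),$$
and likewise with $k$ in place of $N$. The claim follows.

The shifted process $\Xi_k+u$ converges to the sine process. It also converges to $\Xi+u$, which has the law of $\Xi$. So $\Xi$ is the sine process.

### A single matrix

Let $\mathcal P_N$ be the conditional law of $\Xi(U,E)$ given the signs. Its limit points are random translation-invariant laws whose mean is the sine process. That process is ergodic [20], and hence extreme among invariant laws. So every limit point equals it almost surely. This proves (a).

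If $s_j$ are the normalized spacings, then
$$\mathcal P_N(\text{no point in }[0,t])=N^{-1}\sum_j(s_j-t)_+ .$$
These convex functions of $t$ converge to the gap probability of the sine process, which is smooth. Their derivatives therefore converge too. This proves (b).

For (c), let $\psi$ be a unit eigenvector of $VD$ with $N\varphi/2\pi\in[0,1]$. Its eigenvalue $\mu$ for $H/N$ is at least $1/4$. By (12), $\psi=(N\mu)^{-1}\hat H\psi+o(1)$ in norm. Thus $\sqrt N\psi(a)=\eta_a\xi+o(1)$ in mean square over $a$, for a column vector $\xi$ with $\|\xi\|\le K^C$. By Lemma 4 its empirical law tends to the standard complex Gaussian, simultaneously for all such $\psi$.

The number of points in $[0,1]$ is uniformly integrable, since it has mean one and converges in law to a variable of mean one. Averaging over $E$ shows that only $o(N)$ eigenvectors are exceptional. The eigenvectors of $U$ are the conjugates of those of $VD$. The theorem is proved. ∎

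## 8. Conclusions

About one random sign per Ehrenfest time $\log N$ along each trajectory produces CUE statistics in every quantization of a chaotic map satisfying (i)–(iii). The matrix remains sparse, and it remains real if it was real. The Bernoulli shift shows that a smaller order than $N/\log N$ does not suffice.

The remaining factor $\omega$ comes from the marker construction, and we do not know whether it is needed. The theorem gives convergence in law without a rate, so it does not give the form factor at individual times. Matrices with no randomness at all remain outside the method.

## Appendix A. Construction of the sections

**Markers.** We need a local form of Krieger's marker lemma [21]. Call a block of $3r$ letters *periodic* if it has a period less than $r$. There is a shift-invariant rule that marks positions in words over $M$ letters, with these properties:

- it reads only letters within distance $R=O(r\log^*r)$, where $R\ge3r$;
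- marks are at least $r$ apart;
- every position at which a nonperiodic block starts is within $3r$ of a mark.

The construction follows the pattern of locally consistent parsing [22]. It uses the theorem of Cole and Vishkin [23]: on an oriented path properly coloured with $Q$ colours, a maximal independent set can be selected by a rule of radius $O(\log^*Q)$.

Begin with the starting positions of nonperiodic blocks, coloured by their blocks. Two of them at distance less than $r$ have different colours. For $i=1,\dots,\lceil\log_2r\rceil$, join the surviving positions that are closer than $r_i=\min(2^i,r)$. This gives a union of paths, because the survivors are at least $r_{i-1}$ apart. Keep a maximal independent set. Since $\sum_ir_i\le3r$, all three properties follow.

**The set $Z$.** The *itinerary* of a path is its word of base cells. A vertex is *$n$-determined* if all paths of length $n$ from it have the same itinerary. This fails only for cells containing an endpoint of an $n$-cylinder, and there are $O(\Lambda^n)$ of those.

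Let $Z_r$ consist of the $2R$-determined vertices whose itinerary is marked at position $R$. No path of length $1,\dots,r-1$ joins two of them. Stationarity of the walk then gives $|Z_r|\le N/r$.

Let $\mathcal F$ consist of the endpoints of the $2R$-cylinders and the fixed points of inverse branches of order less than $r$. Then $|\mathcal F|=N^{o(1)}$. Call a vertex *excluded* if it is within $N^{-1/2}$ of $\mathcal F$, and let $Z$ be $Z_r$ without the excluded vertices. Parts (b) and (d) of Lemma 2 follow.

For (c), let $t$ be the largest index with $x_t$ excluded, or $t=0$ if there is none. The path up to $x_t$ corresponds to a $t$-cylinder within $2N^{-1/2}$ of $\mathcal F$. These cylinders are much longer than $N^{-1/2}$, so there are at most $2|\mathcal F|$ choices.

The vertices $x_L,\dots,x_{t+1}$ are $2R$-determined and lie outside $Z_r$. Hence every block of their itinerary that starts at position $R+3r$ or later is periodic. The last letter of a periodic block is determined by the others. Indeed, two possible periods $p,p'<r$ predict the same letter at position $n$, namely the one at position $n-p-p'$. So there are at most $M^{R+6r}=N^{o(1)}$ such itineraries. An itinerary determines a backward path from a given vertex, and (c) follows.

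By (c), the stationary walk avoids $Z$ for $L$ steps with probability $o(1)$. Hence $|Z|\ge N/2L$.

**The set $Y$.** Construct $Z_\ell$ in the same way as $Z_r$, with radius $R_\ell$. Let $Y$ be the union of $Z$, $Z_\ell$, and the starting vertices of all paths of length $7\ell$ that avoid $Z_\ell$. Part (a) is immediate.

All but $N^{o(1)}$ vertices of the third set are $(2R_\ell+7\ell)$-determined. For those, the block of $3\ell$ letters at position $R_\ell+3\ell$ has a period less than $\ell$. Given the period, $2\ell$ letters are forced, so this happens for a fraction at most $C\ell\theta^{2\ell}$ of the vertices. Therefore
$$|Y|\le N/r+N/\ell+N^{o(1)}+CN\ell\theta^{2\ell}\le\omega N/\log N .\qquad∎$$

## Appendix B. Closing the section

We prove Proposition 1. Condition on the signs outside $Z$. Start with $Z$ open, and close its vertices in uniformly random order until $K$ remain.

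Let $s$ be the current $n\times n$ scattering matrix. Put
$$\mathcal A=s\circ\bar s,\qquad\mathcal C=s\circ s^\top,\qquad\beta=\|\mathcal A-\Pi\|,$$
where $\Pi$ has all entries $1/n$.

### Initial bounds

Let $\Gamma^0$ be the initial resolvent. By Lemma 2(c), the rows of $V(\Delta V)^L$ have $\ell^1$ norm at most $N^{o(1)}\theta^{L/2}\le N^{-c}$. A bounded power of $(\Delta V)^{L+1}$ thus has operator norm at most $1/2$, and so $\|\Gamma^0\|\le C\log N$. Each row of $\Gamma^0$ is within $N^{-c}$, in $\ell^2$, of its sum over paths of length at most $L$.

Let $A_Z$ be the first-return matrix of the backward walk on $Z$. For some $\lambda_0=K^{-c_0}$ with $0<c_0\le1/2$, the initial matrices satisfy
$$\max|s_{yx}|,\quad\|\mathcal C\|,\quad\|\mathcal A-A_Z\|\ \le\lambda_0.\tag{B1}$$

For the first bound, Lemmas 1(b) and 2(d) allow at most one short path of each length from $x$ to $y\in Z$. By Lemma 2(b), these lengths are at least $r$.

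For the second, $y$ lies on at most $2L$ short closed paths. So the part of $\mathcal C$ coming from paths of length at most $L$ is symmetric and has at most $4L^2$ nonzero entries in each row. The remainder is bounded by the standard inequality that $\|G\circ G'\|$ is at most the largest row norm of $G$ times the largest column norm of $G'$.

For the third, fix $y\in Z$. Discard the paths along which some preimage of $\hat y$ of positive order comes within $\delta$ of $\hat y$. Such an order is at least $r$, so by Lemma 1(a) the discarded weight is at most $K^{-c}$. Paths of equal length have different starting points, so the discarded amplitudes have $\ell^2$ norm at most $LK^{-c/2}$. By Lemma 1(b), all the remaining paths have different starting points. Hence $\mathcal A-A_Z$ has absolute row sums at most $K^{-c'}$. Its absolute column sums are at most 2, and Schur's test applies.

### Stopping

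Set $\lambda=\sqrt{\lambda_0}$ and $\rho=e^{-\sqrt r}$. Stop as soon as one of the following fails:
$$\max|s_{yx}|\le\lambda,\qquad\|\mathcal C\|\le\lambda\log^2N,\qquad\beta\le\sqrt\rho\ \text{ if }n\le\rho|Z|,\qquad\max|\Gamma_{yx}|\le\log^5N .$$
We show that all four hold at the stopping time, outside an event of probability $N^{-2}$.

We use Freedman's inequality for matrices [24]. Suppose a martingale of matrices of size at most $N$ has increments of norm at most $b$, and both predictable variations have norm at most $v$. Then it stays below $C(\sqrt{v\log N}+b\log N)$ with probability $1-N^{-10}$.

By (2), closing $u$ adds $\zeta\,\Gamma_{\cdot u}\Gamma_{u\cdot}$ to $\Gamma$, where
$$\zeta=\frac{\varepsilon_u+s_{uu}}{1-s_{uu}^2}.$$
The mean $b_u$ of $\zeta$ over the sign satisfies $|b_u|\le2|s_{uu}|$. Let $\Psi=\zeta s_{\cdot u}s_{u\cdot}$ be the increment of $s$.

### The matrices $\mathcal A$ and $\mathcal C$

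On the surviving indices,
$$\mathcal A^{\rm new}=\mathcal A+\frac{\mathcal A_{\cdot u}\mathcal A_{u\cdot}}{1-\mathcal A_{uu}}+\mathcal E,\qquad\mathcal E=\Psi\circ\bar s+\bar\Psi\circ s+O(\lambda)\mathcal A_{\cdot u}\mathcal A_{u\cdot},$$
$$\mathcal C^{\rm new}=\mathcal C+\mathcal E',\qquad\mathcal E'=\Psi\circ s^\top+s\circ\Psi^\top+(1+O(\lambda))\,\mathcal C_{\cdot u}\mathcal C_{u\cdot}.$$
Extend $\mathcal E$ and $\mathcal E'$ by zero to $Z$.

Each of their six terms has the form $\operatorname{diag}(\alpha)G\operatorname{diag}(\alpha')$. Here $\|G\|\le2$, and $\alpha,\alpha'$ are row or column $u$ of $s$, possibly conjugated. The increments therefore have norm $O(\lambda^2)$. Averaging over $u$ and using unitarity bounds their conditional variances by $C\lambda^2/n$.

The conditional mean of $\Psi$ is $s\operatorname{diag}(b)s/n$. Deleting row and column $u$ changes its entries by $O(\lambda^2|s_{yx}|/n)$. Schur's test and the inequality $\|G\circ G'\|\le\|G\|\|G'\|$ bound the conditional means of $\mathcal E$ and $\mathcal E'$ by $C\lambda/n$ and $C(\lambda+\|\mathcal C\|^2)/n$. Freedman's inequality gives
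$$\Big\|\sum\mathcal E\Big\|\le C\lambda\log N,\qquad\|\mathcal C\|\le C\lambda\log N.\tag{B2}$$

### The norm $\beta$

Each $\mathcal E$ vanishes on all vertices closed so far. Hence $1-\mathcal A$ is exactly a Schur complement of $1-A_Z-\mathcal R$, where $\mathcal R$ is the initial difference $\mathcal A-A_Z$ plus $\sum\mathcal E$. The matrix $\mathcal R$ annihilates constants, and $\|\mathcal R\|\le C\lambda\log N$.

Take $\phi$ of mean zero on the open set, and let $\psi=(1-\mathcal A)\phi$, extended by zero. Extend $\phi$ to $Z$ by back substitution, and then harmonically to the whole graph. The extension satisfies
$$(1-A)\hat\phi=\psi+\mathcal R\hat\phi .$$
Subtract a constant so that $\hat\phi$ has mean zero. With $\mathcal G=\sum_{t\ge1}\mathbb P(\tau>t)A^t$ we have $1-\mathbb EA^\tau=(1+\mathcal G)(1-A)$. Lemma 1(a) gives first $\|\hat\phi\|\le CT\|\psi\|$, and then
$$\|\hat\phi-\psi-\mathcal G\psi\|\le K^{-c}\|\psi\| .$$
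On the open set, $\hat\phi-\psi$ is $\mathcal A\phi$ plus a constant, so its norm is at least $\|\mathcal A\phi\|$. Since $\|\psi\|\le2\|\phi\|$,
$$\beta\le2\|\mathcal G_{\mathcal{OO}}\|+2K^{-c}.$$

The row and column sums of $\mathcal G$ are at most $2T$. By Lemmas 1(a) and 2(b), its entries on $Z\times Z$ are at most $K^{-c}$. Now apply Chernoff's bound for sampling without replacement. With probability $1-N^{-8}$, once $n\le\rho|Z|$, all row and column sums of $\mathcal G_{\mathcal{OO}}$ are at most $4\rho T+CK^{-c}\log N$. Hence $\beta\le\sqrt\rho$.

### The entries of $s$

Let $q=\lceil10\log N/\log(1/\lambda_0)\rceil=O(\log\log N)$ and $w=(40q)^{2q}$. Set
$$\Phi=\sum_{y\ne x}|s_{yx}|^{2q}+w\sum_y|s_{yy}|^{2q}.$$
Apply to each entry the inequality
$$|z+e|^{2q}\le|z|^{2q}+2q|z|^{2q-2}\operatorname{Re}(\bar ze)+Cq^2|z|^{2q-2}|e|^2+(Cq|e|)^{2q}.$$
It follows from Taylor's formula when $|e|\le|z|/q$, and is immediate otherwise. The contributions to $n\,\mathbb E(\Phi^{\rm new}-\Phi)$ are as follows.

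1. Deleting row and column $u$ gives at most $-\Phi$.
2. By unitarity and Jensen's inequality, the entrywise $\ell^{2q}$ norm of $s\operatorname{diag}(b)s$ is at most $\|b\|_{2q}\le2(\Phi/w)^{1/2q}$. By Hölder's inequality, the linear off-diagonal terms give at most $\Phi/10$.
3. The diagonal of $s\operatorname{diag}(b)s$ is $\mathcal Cb$. Interpolation between $\ell^2$ and $\ell^\infty$ bounds the linear diagonal terms by $4q\|\mathcal C\|^{1/q}\Phi=o(\Phi)$.
4. Omitting $u\in\{x,y\}$ from the linear terms gives $O(q\lambda^2\Phi)$. The terms of order $2q$ give at most $w(Cq)^{2q}\lambda^{2q-2}\Phi$. Both are $o(\Phi)$.
5. The quadratic terms involve $\mathcal A^2=\Pi+(\mathcal A-\Pi)\mathcal A$. By Hölder's inequality and interpolation, they give at most $Cq^4\Phi^{1-1/q}(n^{2/q-1}+\beta^{2/q}\Phi^{1/q})$.

Young's inequality now yields
$$\mathbb E\Phi^{\rm new}\le\Big(1+\frac{Cq^4\beta^{2/q}-1/2}{n}\Big)\Phi+(Cq^4)^qn^{1-q}.$$
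For $n\le\rho|Z|$ the bracket is at most 1. Before that, $\beta\le1$, and the product of the brackets is at most $\exp(Cq^4\sqrt r)=N^{o(1)}$. With (B1), the stopped value satisfies $\mathbb E\Phi\le N^{2+o(1)}\lambda_0^{2q}$. So an entry of $s$ exceeds $\lambda$ with probability at most $N^{2+o(1)}\lambda_0^q\le N^{-7}$.

### The remaining entries

By (1), $\sum_{u\in\mathcal O}|\Gamma_{yu}\Gamma_{ux}|\le3\log^5N$. The total drift of any entry is therefore $O(\lambda\log^6N)$.

While $x$ or $y$ is open, one factor in each increment of $\Gamma_{yx}$ is at most $\lambda$. During that period Freedman's inequality gives $|\Gamma_{yx}-\Gamma^0_{yx}|\le\lambda\log^7N$. Consequently, for arbitrary $x,y$ and open $u$,
$$|\Gamma_{yu}\Gamma_{ux}|\le\mu:=\max_{u'\in Z}|\Gamma^0_{yu'}\Gamma^0_{u'x}|+\lambda\log^9N .$$
The conditional variances are then at most $C\mu\log^5N/n$. A second use of Freedman's inequality gives
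$$|\Gamma_{yx}-\Gamma^0_{yx}|\le C\big(\sqrt\mu\,\log^{7/2}N+\mu\log N\big).$$

We always have $\mu\le C\log^2N$, so the fourth stopping condition holds. If no short path leads from $x$ to $y$, then $\Gamma^0_{yx}$ and all products $\Gamma^0_{yu}\Gamma^0_{ux}$ are $O(N^{-c})$. In that case $|\Gamma_{yx}|\le K^{-c}$. A union bound over the pairs $x,y$ completes the proof. ∎
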